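# Kazhdan–Lusztig cells in type B: domino insertion as the limit of a Fourier transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for all positive parameters, the Kazhdan–Lusztig cells of a Weyl group of type $B$ are unions of the combinatorial cells defined by domino insertion. The Fourier transform of $T_w$ in Hoefsmit's seminormal basis is a product of local operators. Up to infinitesimals, these operators are the bumping rules of domino insertion. No Kazhdan–Lusztig polynomial is computed and no plactic relation is used.

## 1. Introduction

Let $W_n$ be the group of signed permutations, with Coxeter generators $t=(1,-1)$ and $s_1,\dots,s_{n-1}$. Let $a,b>0$ be elements of a totally ordered abelian group $\Gamma$. Put
$$A=\bigoplus_{g\in\Gamma}\mathbb Ze^g,\qquad A_{<0}=\bigoplus_{g<0}\mathbb Ze^g,\qquad q=e^a,\qquad z=e^b.$$
The Hecke algebra has $A$-basis $(T_w)$. Its generators $T_t$ and $T_i=T_{s_i}$ satisfy $(T_t-z)(T_t+z^{-1})=0$ and $(T_i-q)(T_i+q^{-1})=0$. Its Kazhdan–Lusztig basis satisfies
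$$C_w-T_w\in\sum_{\sigma\in W_n}A_{<0}T_\sigma. \tag{1}$$
The preorder $\le_R$ is generated by the relations $\sigma\le_R w$ whenever $C_\sigma$ occurs in some product $C_wh$. Its equivalence relation is $\sim_R$. The relations $\sim_L$ and $\sim_{LR}$ are defined similarly, and $w\sim_Lw'$ if and only if $w^{-1}\sim_Rw'^{-1}$ [Lu, Chapters 5 and 8].

For $r\ge0$, domino insertion is a bijection $w\mapsto(P_r(w),Q_r(w))$ from $W_n$ to pairs of standard domino tableaux of the same shape, with $n$ dominoes and core $(r,r-1,\dots,1)$. It satisfies $Q_r(w)=P_r(w^{-1})$ [Ga, vL, La]. Write $\sim_R^r$, $\sim_L^r$ and $\sim_{LR}^r$ for equality of $P_r$, of $Q_r$ and of shape, respectively. Let $\approx_?^r$ be the equivalence relation generated by $\sim_?^{r-1}$ and $\sim_?^r$.

**Theorem 1.** *Let $r\ge 0$, $?\in\{L,R,LR\}$ and $w,w'\in W_n$.*

*(a) If $ra<b<(r+1)a$ and $w\sim_?^rw'$, then $w\sim_?w'$.*

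*(b) If $r\ge1$, $b=ra$ and $w\approx_?^rw'$, then $w\sim_?w'$.*

We prove it in the following form.

**Theorem 2.** *If $ra\le b\le(r+1)a$ and $P_r(w)=P_r(w')$, then $w\sim_Rw'$.*

Theorem 2 implies Theorem 1. The statement for left cells follows by taking inverses. If $w$ and $w'$ have the same shape, the element $w''$ with tableaux $(P_r(w),Q_r(w'))$ satisfies $w\sim_Rw''\sim_Lw'$. When $b=ra$, all this applies to both ranks $r-1$ and $r$.

### Previous results

Bonnafé, Geck, Iancu and Lam [BGIL] conjectured that the implications in Theorem 1 are equivalences. Known cases of their conjecture include $b=a$ [Ga], $b/a\in\{1/2,3/2\}$ ([BGIL], using work of Lusztig), $b>(n-1)a$ [BI, B1], and $b=(n-1)a$ [HP].

Theorem 1 is the main theorem of Bonnafé's paper [B2]. His argument computes products of Kazhdan–Lusztig basis elements to show that certain elementary relations preserve cells. It then uses an announced theorem that these relations generate the combinatorial cells. That announcement was incorrect; the corrected relations are in Taşkın's paper [T]. The erratum [B3] recovers (b) by combining the computations of [B2] with Pietraho's generation theorem [P], which rests on the theory of cycles in domino tableaux. It leaves (a) as a conjecture. I know of no later proof of (a), and of no other proof of (b) for all $r$.

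### What is new

We give one direct proof of both parts, including the part left open in [B3]. Besides the standard facts above and the abacus description of partitions, its only substantial input is Hoefsmit's seminormal form. It uses no result of [B2], [P] or [T], no $*$-operation, no induction of cells, and none of Lusztig's conjectures P1–P15. The converse of Theorem 1 is not addressed.

Several ideas come from earlier work. Detecting cells by leading matrix coefficients is due to Geck [Ge], and Geck and Iancu [GI] applied this to Hoefsmit's matrices in the asymptotic case. Lemma 3 is a version of that idea. The Robinson–Schensted correspondence appears as a limit $q\to0$ in [DJM, LT]. We use Fomin's description of insertion by local rules, in its domino form [vL, La]; weighted local rules occur in [AF]. Lemma 5 is an analogue of Kerov's formula for transition probabilities [K]. The sums in Section 6 are suggested by Garfinkle's cycles [Ga].

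## 2. Infinitesimals and dominoes

Fix $r$ with $ra\le b\le(r+1)a$, and drop it from the notation.

Order $A$ by the sign of the leading coefficient, and let $K$ be the real closure of its fraction field. An element $c\in K$ is *infinitesimal* if $|c|<1/N$ for all positive integers $N$. All elements of $A_{<0}$ are infinitesimal. For scalars, or for vectors in a finite-dimensional Euclidean space over $K$, we write $v\simeq v'$ if $\|v-v'\|$ is infinitesimal.

### Beads

A *shape* is a partition with 2-core $\delta=(r,\dots,1)$. We use the standard abacus description [JK, §2.7]. If a shape has column lengths $c_1\ge c_2\ge\cdots$, put *beads*, written $1$, at the integers $c_j-j+r+1$ for $j\ge1$. Put *gaps*, written $0$, at the other integers. Thus $\delta$ has beads at the even integers $\le2r$ and the odd integers $\le-1$.

Adding a domino moves a bead from some site $p-1$ to a gap at $p+1$. Call $p$ the *position* of the domino. The domino is horizontal if $p$ is a bead and vertical if $p$ is a gap. Two addable positions never differ by $2$, so distinct addable positions give moves on disjoint pairs of sites. The same holds for removable positions.

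Give position $p$ the *label* $x_p$, where
$$x_{2k}=-z^{-1}q^{2k},\qquad x_{2k+1}=zq^{2(k-r)}.$$
The labels are distinct. We write $\mu+x$ for the result of adding the domino with label $x$ to $\mu$. The ratios $x_{p+1}/x_p$ are alternately $-e^{2(b-ra)}$ and $-e^{2((r+1)a-b)}$. Our hypothesis on $b$ therefore gives:
$$\text{if }p'<p,\text{ then }x_{p'}/x_p\simeq0,\text{ unless }p'=p-1\text{ and }x_{p'}=-x_p. \tag{2}$$
In the exceptional case we call $p'$ and $p$ *twins*. There are no twins if $ra<b<(r+1)a$.

### Runs

A *run* is a maximal interval of beads, or of gaps, having at least two sites. The addable and removable positions are exactly the ends of runs.

- A run of beads has a removable left end and an addable right end. Both dominoes are horizontal.
- A run of gaps has an addable left end and a removable right end. Both dominoes are vertical.

We denote a run by the pair $(x,y)$ of labels of its addable and removable ends. The two infinite runs have no removable end. We set $y=0$ for the initial run of beads and $y=\infty$ for the final run of gaps. These two symbols do not count as removable labels.

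### Insertion

A *tableau* is a chain of shapes $P=(\delta=P_0,P_1,\dots,P_n)$ in which each step adds a domino. A *walk* is a sequence of shapes from $\delta$ to $\delta$ in which each step adds or removes a domino. Its vertices are numbered from $0$. For tableaux $P,Q$ of the same shape, let $[P|Q]$ be the walk that goes up $P$ and down $Q$.

There are two *moves* on walks.

- A **creation** of type $\varepsilon\in\{0,1\}$ replaces a vertex $\mu$ by the peak $(\mu,\mu+x,\mu)$. Here $(x,0)$ is the initial run of $\mu$ if $\varepsilon=0$, and $(x,\infty)$ is its final run if $\varepsilon=1$.
- A **flip** replaces a valley $(\mu,\lambda,\nu)=(\lambda+y,\lambda,\lambda+y')$ by a peak $(\mu,\rho,\nu)$. If $y\ne y'$, then $\rho=\lambda+y+y'$. If $y=y'$, then $\rho=\mu+x$, where $(x,y)$ is a run of $\mu$.

These are the usual bumping rules. A creation adds a horizontal domino to the first row or a vertical domino to the first column. In a flip, disjoint dominoes stay in place, and dominoes sharing one box are completed to a $2\times2$ square. If the dominoes coincide, a horizontal one is bumped to the next row and a vertical one to the next column.

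Let $w\in W_n$ have $w(n)=(-1)^\varepsilon k$ with $k>0$. Define $w^-\in W_{n-1}$ by deleting the last letter of $w(1)\cdots w(n)$ and lowering the absolute values greater than $k$ by one. The definition of domino insertion then reads:

> **(I)** $[P(w)|Q(w)]$ is obtained from $[P(w^-)|Q(w^-)]$ by a creation of type $\varepsilon$ at vertex $k-1$, followed by flips at vertices $k+1,\dots,n$, in this order.

## 3. The seminormal form and a criterion for cells

Let $\mathcal H_n$ be the Hecke algebra over $K$. Put
$$X_k=T_{k-1}\cdots T_1T_tT_1\cdots T_{k-1},\qquad \xi=q-q^{-1},\qquad \beta(x,y)=\frac{(x-q^2y)(x-q^{-2}y)}{(x-y)^2}.$$
For a shape $\rho$ with $n$ dominoes, let $V_\rho$ have the tableaux of shape $\rho$ as an orthonormal basis.

**Hoefsmit's seminormal form** ([H]; see [AK] and [R, §4]). *There is an isomorphism $\mathcal H_n\cong\bigoplus_\rho\operatorname{End}(V_\rho)$ under which $X_k$ multiplies a tableau by the label of its $k$-th step, and*
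$$T_kP=\frac{\xi x}{x-y}\,P+\sqrt{\beta(x,y)}\;s_kP. \tag{3}$$
*Here $y$ and $x$ are the labels of steps $k$ and $k+1$ of $P$, and $s_kP$ has these labels exchanged. The last term is absent if $x/y=q^{\pm2}$.*

To compare this with the usual statement, read the even beads and the odd beads as two partitions. Our tableaux become standard bitableaux, and a box of content $c$ has label $zq^{2c}$ or $-z^{-1}q^{2c}$ according to its component. In the usual basis, the coefficient of $s_kP$ is $\alpha(y,x)=(qx-q^{-1}y)/(x-y)$. This is positive, and $\alpha(y,x)\alpha(x,y)=\beta(x,y)$. To obtain (3), divide each basis vector by $\prod\sqrt{\alpha(y,x)}$, taken over pairs of steps with earlier label $y$, later label $x$ and $x/y\notin\{1,q^{\pm2}\}$.

The result holds for our possibly dependent parameters. No denominator vanishes, the $X_k$ separate tableaux, and the $s_k$ connect all tableaux of one shape. So the $V_\rho$ are absolutely irreducible and pairwise non-isomorphic, and $\sum_\rho(\dim V_\rho)^2=|W_n|$.

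Give $\mathcal H_n$ the inner product for which the $T_w$ are orthonormal. Left and right multiplication by a generator are symmetric operators. Let $*$ be the linear anti-involution $T_w\mapsto T_{w^{-1}}$. Then $h^*$ acts as the adjoint of $h$, both on $\mathcal H_n$ and on each $V_\rho$.

The standard trace $\tau(T_w)=\delta_{w,1}$ satisfies $\tau(h^*h')=\langle h,h'\rangle$. Write $\tau=\sum_\rho m_\rho\operatorname{tr}_{V_\rho}$. Then
$$\|h\|^2=\sum_\rho m_\rho\sum_{Q\text{ of shape }\rho}\|hQ\|^2. \tag{4}$$
In particular, every $m_\rho$ is positive.

**Lemma 3.** *Let $Q,Q'$ be tableaux of shape $\rho$, and let $v\in V_\rho$ be a unit vector. Suppose that*
$$\sqrt{m_\rho}\,T_wQ\simeq cv\qquad\text{and}\qquad\sqrt{m_\rho}\,T_{w'}Q'\simeq c'v,$$
*where $c$ and $c'$ are not infinitesimal. Then $w\sim_Rw'$.*

*Proof.* By symmetry, it suffices to prove $w'\le_Rw$. Suppose this fails.

The span $M$ of the $C_\sigma$ with $\sigma\le_Rw$ is a right ideal, and hence so is $M^\perp$. The orthogonal projection onto $M$ is therefore left multiplication by an element $E=E^2=E^*$. This element also acts on $V_\rho$ as an orthogonal projection.

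By (1), $C_\sigma\simeq T_\sigma$ for every $\sigma$. Since $C_w\in M$, we get $ET_w\simeq T_w$. Next, let $h=\sum c_\sigma C_\sigma\in M$ have $\max|c_\sigma|=1$. Then $h\simeq\sum c_\sigma T_\sigma$, so $\|h\|>1/2$ and $\langle h,T_{w'}\rangle\simeq0$. Thus every unit vector of $M$ has infinitesimal inner product with $T_{w'}$, which means that $ET_{w'}\simeq0$.

By (4), the maps $h\mapsto\sqrt{m_\rho}\,hQ$ and $h\mapsto\sqrt{m_\rho}\,hQ'$ do not increase norms. Applying them gives $cEv\simeq cv$ and $c'Ev\simeq0$. Hence $v\simeq Ev\simeq0$, a contradiction. ∎

## 4. The Fourier transform is a product of local operators

Take the walks of each given length as an orthonormal basis of a $K$-vector space. Define the *Fourier transform* of $h\in\mathcal H_n$ by
$$F(h)=\sum_\rho\ \sum_{P,Q\text{ of shape }\rho}\sqrt{m_\rho}\,\langle P,hQ\rangle\,[P|Q].$$

Put $\pi_\mu(x)=m_{\mu+x}/m_\mu$. By (3), $T_k$ changes only vertex $k$ of a tableau, and its matrix entries depend only on vertices $k-1,k,k+1$. Write $T(\lambda;\mu,\nu;\rho)$ for its entry between $(\dots,\lambda,\mu,\rho,\dots)$ and $(\dots,\lambda,\nu,\rho,\dots)$. We attach a linear operator to each move.

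- The **creation operator** of type $\varepsilon$ replaces a vertex $\mu$ by
$$\sum_{x\text{ addable}}\sqrt{\pi_\mu(x)}\;x^\varepsilon\;(\mu,\mu+x,\mu).$$
- The **flip operator** replaces a valley $(\mu,\lambda,\nu)$ by the sum of peaks
$$\sum_\rho\sqrt{\frac{m_\lambda m_\rho}{m_\mu m_\nu}}\;T(\lambda;\mu,\nu;\rho)\;(\mu,\rho,\nu).$$

**Lemma 4.** *$F(T_w)$ is obtained from $F(T_{w^-})$ by rule (I), with each move replaced by its operator.*

*Proof.* The factorization of $w$ as a minimal coset representative times an element of $W_{n-1}$ gives
$$T_w=X_k^\varepsilon\,T_kT_{k+1}\cdots T_{n-1}\,T_{w^-}.$$
Let $Q^-$ be $Q$ without its last step, and let $x$ be the $k$-th label of $P$. Since $T_j$ changes only vertex $j$,
$$\langle P,T_wQ\rangle=\sum_S\langle S,T_{w^-}Q^-\rangle\;x^\varepsilon\prod_{j=k}^{n-1}T(S_{j-1};P_j,S_j;P_{j+1}).$$
The sum is over tableaux $S$ of shape $Q_{n-1}$ with $S_j=P_j$ for $j<k$, and undefined entries are zero.

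After multiplication by $\sqrt{m_{P_n}}$, this is the coefficient of $[P|Q]$ produced by the operators, because their normalizing factors telescope:
$$m_{S_{n-1}}\cdot\frac{m_{P_k}}{m_{S_{k-1}}}\cdot\prod_{j=k}^{n-1}\frac{m_{S_{j-1}}m_{P_{j+1}}}{m_{P_j}m_{S_j}}=m_{P_n}.\qquad∎$$

## 5. The coefficients of the operators

For a shape $\mu$, put
$$G_\mu(u)=\prod_{y\text{ removable}}(u-y)\Big/\prod_{x\text{ addable}}(u-x).$$
The denominator has two more factors than the numerator. The exponent of $u-x_p$ is the number of beads at $p+1$ minus the number at $p-1$. Since $x_{p\pm2}=q^{\pm2}x_p$, it follows that
$$G_\lambda(u)=\beta(u,y)\,G_{\lambda+y}(u). \tag{5}$$
We have $G_\delta(u)=1/((u-z)(u+z^{-1}))$ and $\beta(0,y)=1$. Hence $G_\mu(0)=-1$ for every $\mu$.

**Lemma 5.** *With sums over the addable labels of $\mu$,*
$$G_\mu(u)=\sum_x\frac{\pi_\mu(x)\,x}{u-x},\qquad uG_\mu(u)=\sum_x\frac{\pi_\mu(x)\,x^2}{u-x}. \tag{6}$$

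*Proof.* Let $S$ be a tableau of shape $\mu$ with $n$ dominoes, and let $E_S\in\mathcal H_n$ be its diagonal matrix unit. On each $V_{\mu+x}$ it projects onto the tableau extending $S$. It kills the other irreducible $\mathcal H_{n+1}$-modules.

In $\mathcal H_{n+1}$ we have $\tau(E_S)=m_\mu$ and $\tau(E_SX_{n+1})=\tau(E_ST_n)=0$, because $X_{n+1}$ and $T_n$ are standard basis elements outside $\mathcal H_n$. These equations read
$$\sum_x\pi_\mu(x)=1,\qquad\sum_x\pi_\mu(x)\,x=0,\qquad\sum_x\frac{\pi_\mu(x)\,x}{x-y}=0.$$
Here $y$ is the last label of $S$, which can be any removable label of $\mu$. The third equation is omitted if $n=0$.

So the first sum in (6) is $O(u^{-2})$ at infinity and vanishes at every removable label. It is therefore a constant multiple of $G_\mu$. Both take the value $-1$ at $0$, so they are equal. The second formula follows from the first and $\sum_x\pi_\mu(x)x=0$. ∎

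Fix $\mu$, and write $[x]$ for the peak $(\mu,\mu+x,\mu)$. For a removable label $y$, let $U_y=\sum_xU_y(x)[x]$ be the image of the valley $(\mu,\mu-y,\mu)$ under the flip operator. Let $U_0$ and $U_\infty$ be the images of $\mu$ under the creation operators of types $0$ and $1$.

Taking residues at $u=y$ in (5) gives $\pi_{\mu-y}(y)=-\xi^2yG_\mu'(y)$. Hence
$$U_y(x)=\frac{x}{x-y}\sqrt{\frac{\pi_\mu(x)}{-yG'_\mu(y)}},\qquad U_0(x)=\sqrt{\pi_\mu(x)},\qquad U_\infty(x)=x\sqrt{\pi_\mu(x)}. \tag{7}$$

For a run $(x,y)$ of $\mu$, let $\mathcal X$ be the set of addable labels among $\pm x$. Let $\mathcal Y$ be the set of removable labels among $\pm y$, or $\{y\}$ if $y\in\{0,\infty\}$.

**Lemma 6.**

*(i) On a valley with two different labels, the flip operator is exactly the flip.*

*(ii) Every $U_y$, including $U_0$ and $U_\infty$, is a unit vector. For distinct removable labels $y,y'$, we have $U_y\perp U_{y'}$.*

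*(iii) If $(x,y)$ is a run of $\mu$, then $U_y(x)^2\simeq1/(|\mathcal X||\mathcal Y|)$.*

*Proof.* (i) Let $\mu=\lambda+y$ and $\nu=\lambda+y'$ with $y\ne y'$. By (3), only $\rho=\lambda+y+y'$ occurs. Its coefficient is $\sqrt{\beta(y',y)\pi_\mu(y')/\pi_\lambda(y')}$. Taking residues at $u=y'$ in (5) shows that this is $1$.

(ii) Formula (6) at $0$ and at infinity gives $\sum\pi_\mu(x)=\sum\pi_\mu(x)x^2=1$. This settles $U_0$ and $U_\infty$. Now take the divided difference of $uG_\mu(u)$ at its zeros $y,y'$, or its derivative if $y=y'$. By (6),
$$\sum_x\frac{\pi_\mu(x)\,x^2}{(x-y)(x-y')}=\begin{cases}0&\text{if }y\ne y',\\-yG_\mu'(y)&\text{if }y=y'.\end{cases}$$
The claim follows from (7).

(iii) Let $H(u)=\prod(u-y')/(u-x')$, taken over the runs $(x',y')$ other than $(x,y)$. Then $uG_\mu(u)=H(u)(u-y)/(u-x)$. In both formulas a factor $u-\infty$ is omitted. We claim that
$$U_y(x)^2=H(x)/H(y).$$
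This follows from (6) and (7) in each of the three cases:

- If $y\ne0,\infty$, then $\pi_\mu(x)x^2=(x-y)H(x)$ and $-yG'_\mu(y)=H(y)/(x-y)$.
- If $y=0$, then $\pi_\mu(x)x=H(x)$, and $G_\mu(0)=-1$ gives $H(0)=x$.
- If $y=\infty$, then $\pi_\mu(x)x^2=H(x)$ and $H(\infty)=1$.

A run $(x',y')$ to the left of $(x,y)$ contributes to $H(x)/H(y)$ the cross-ratio
$$\frac{(1-y'/x)(1-x'/y)}{(1-x'/x)(1-y'/y)}.$$
A run to the right contributes the same expression with the two runs exchanged. By (2), each of the four factors is $\simeq1$, unless it involves twins, in which case it equals $2$.

Adjacent ends of different runs occur in the pattern $1100$ or $0011$, so they are both addable or both removable. A factor $2$ can therefore occur only in the denominator. It occurs once if $|\mathcal X|=2$ and once if $|\mathcal Y|=2$. ∎

By (i) and (ii), all coefficients of the operators have absolute value at most $1$. Hence the operators preserve $\simeq$.

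**Proof of Theorem 2 when $ra<b<(r+1)a$.** There are no twins, so Lemma 6 gives $U_y\simeq\pm[x]$ for every run $(x,y)$. Thus each operator acts on each walk as the corresponding move, up to sign and infinitesimals. By (I), Lemma 4 and induction on $n$,
$$F(T_w)\simeq\pm[P(w)|Q(w)].$$
In particular $\sqrt{m_\rho}\,T_wQ(w)\simeq\pm P(w)$, where $\rho$ is the shape of $P(w)$. If $P(w)=P(w')$, Lemma 3 gives $w\sim_Rw'$. ∎

This proves Theorem 1(a).

## 6. The endpoints

Now let $b=ra$ or $b=(r+1)a$, so that every position has exactly one twin. The same proof works once single walks are replaced by suitable signed sums. We first record what Lemma 6 says in this case. By convention, $\operatorname{sgn}\infty=-1$, and zeroth powers equal $1$.

**Lemma 7.** *Let $(x,y)$ be a run of $\mu$. Put $\varepsilon=0$ for a run of beads and $\varepsilon=1$ for a run of gaps. If $x=-y$, then $U_y\simeq[x]$. Otherwise*
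$$\sum_{y'\in\mathcal Y}(-\operatorname{sgn}y')^\varepsilon\,U_{y'}\simeq\sqrt{|\mathcal Y|/|\mathcal X|}\sum_{x'\in\mathcal X}(\operatorname{sgn}x')^\varepsilon\,[x']. \tag{8}$$

*Proof.* If $x=-y$, then $|\mathcal X|=|\mathcal Y|=1$, and $U_y(x)>0$ by (7). Lemma 6 gives $U_y\simeq[x]$.

Suppose $x\ne-y$, and let $x'\in\mathcal X$ and $y'\in\mathcal Y$. By (2), labels $c\ne\pm d$ satisfy $|c-d|/|c+d|\simeq1$. Both $\pi_\mu(x)=x^{-1}\operatorname{Res}_xG_\mu$ and $G'_\mu(y)$ are explicit products. Comparing the factors in (7) one by one therefore gives
$$|U_{y'}(x')|\simeq|U_y(x)|\simeq(|\mathcal X||\mathcal Y|)^{-1/2}.$$
We have $|y'|<|x'|$ if $\varepsilon=0$, and $|y'|>|x'|$ if $\varepsilon=1$. So the sign of $U_{y'}(x')$ is $(-\operatorname{sgn}x'\operatorname{sgn}y')^\varepsilon$, again by (7).

Thus the two sides of (8) agree, up to infinitesimals, in the coordinates indexed by $\mathcal X$. Both sides have squared norm $|\mathcal Y|$, by Lemma 6(ii). The remaining coordinates of the left side are therefore infinitesimal. ∎

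Call two walks *similar* if they have the same sequence of up and down steps and their corresponding labels agree up to sign. For similar walks $\gamma,\gamma'$, let $N(\gamma,\gamma')$ count the steps at which the domino of $\gamma$ is vertical and the two labels differ. Put
$$\widehat\gamma=\sum_{\gamma'\text{ similar to }\gamma}(-1)^{\lfloor N(\gamma,\gamma')/2\rfloor}\,\gamma'.$$

Partition $\mathbb Z$ into *blocks*, each consisting of two consecutive sites that are not twins. If $p$ and $p+1$ are twins, adding a domino at either position moves a bead from the block $\{p-1,p\}$ to the block $\{p+1,p+2\}$. Consequently:

> **(B)** Corresponding vertices of similar walks have the same number of beads in each block.

Both twins are addable exactly when these two blocks read $11|00$. Both are removable exactly when the blocks read $00|11$.

**Lemma 8.** *If a move takes $\gamma$ to $\eta$, then its operator takes $\widehat\gamma$ to a vector $\simeq c\,\widehat\eta$, where $c^2\in\{\tfrac12,1,2\}$.*

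*Proof.* For a flip, write the valley of $\gamma$ as $(\mu,\lambda,\nu)=(\lambda+y,\lambda,\lambda+\tilde y)$.

**Case 1: a flip with $\tilde y\ne\pm y$.** By Lemma 6(i), the operator acts on each similar walk by exchanging the two labels. This gives a bijection $\gamma'\mapsto\eta'$ from the walks similar to $\gamma$ to those similar to $\eta$. It remains to check that $N(\gamma,\gamma')=N(\eta,\eta')$.

If the two positions are not adjacent, each domino keeps its orientation, and the equality is clear.

Suppose the positions are $p$ and $p+1$. The flip changes $1100$ to $0011$, so exactly one of the two steps is vertical in $\gamma$, and exactly one in $\eta$. The twins of $p$ and $p+1$ are $p-1$ and $p+2$. Addable positions cannot differ by $2$, so $\gamma'$ changes either both labels or neither. The equality follows.

**Case 2: a flip with $\tilde y=\pm y$, where both $y$ and $-y$ are addable to $\lambda$.** On the two blocks concerned, $\lambda$ reads $11|00$. Each of $\mu,\nu$ reads $01|10$ or $10|01$. By (B), this description holds in every similar walk.

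The flip replaces $11|00$ by $00|11$. Up to infinitesimals, so does the operator: use Lemma 6(i) if the two labels differ, and the first assertion of Lemma 7 if they agree. This is again a bijection $\gamma'\mapsto\eta'$ between the similarity classes. Each of the two steps keeps its orientation and has its label negated. Hence $N(\gamma,\gamma')=N(\eta,\eta')$.

**Case 3: a creation at $\mu$, or a flip with $\tilde y=y$ and $-y$ not addable to $\lambda$.** The move produces the peak $(\mu,\mu+x,\mu)$ from a run $J=(x,y)$ of $\mu$. Define $\varepsilon$ for $J$ as in Lemma 7. The run $J$ is not a pair of twins, since that would be Case 2. It therefore contains a block. The blocks contained in $J$ form a maximal string $I$ of full blocks, or of empty blocks.

Let $\theta$ be $\eta$ with the new peak contracted to the single vertex $\mu$. Consider any walk $\theta'$ similar to $\theta$, with vertex $\mu'$ in place of $\mu$. By (B), $I$ is also a maximal string for $\mu'$. It lies in a run $J'$ of $\mu'$ that extends it by at most one site on each side. Such an extra site is the twin of the adjacent end of $I$, so $J'$ has ends $\pm x$ and $\pm y$.

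Let $\mathcal X,\mathcal Y$ be the sets attached to $J'$. Their sizes depend only on the numbers of beads in the blocks at the boundary of $I$. By (B), these sizes are independent of $\theta'$.

For a flip, the two labels of the valley agree in every walk similar to $\gamma$. Otherwise its bottom would read $11|00$, and so would $\lambda$, contrary to our hypothesis. Likewise, for either move, the two labels of the new peak agree in every walk similar to $\eta$. Otherwise its top would read $00|11$, and so would $\mu+x$, which would make $J$ a pair of twins.

Thus each walk similar to $\eta$ arises uniquely from some $\theta'$ by inserting a peak with label $x'\in\mathcal X$. The two steps of the peak of $\eta$ are horizontal if $\varepsilon=0$ and vertical if $\varepsilon=1$. So the coefficient of this walk in $\widehat\eta$ is $(x'/x)^\varepsilon$ times the coefficient of $\theta'$ in $\widehat\theta$.

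For a flip, the same description holds for $\widehat\gamma$, with valleys labelled $y'\in\mathcal Y$ and factors $(y'/y)^\varepsilon$. For a creation, $\widehat\gamma=\widehat\theta$. Apply (8) to $J'$ and sum over $\theta'$. This proves the claim, with
$$c=(-\operatorname{sgn}x\operatorname{sgn}y)^\varepsilon\sqrt{|\mathcal Y|/|\mathcal X|}.\qquad∎$$

**Proof of Theorem 2 at the endpoints.** Let $P=P(w)$ and $Q=Q(w)$ have shape $\rho$. By (I), Lemmas 4 and 8, and induction on $n$,
$$F(T_w)\simeq c_w\,\widehat{[P|Q]},$$
where $c_w^2$ is an integer power of $2$. Keep only the walks whose second half is $Q$. This gives
$$\sqrt{m_\rho}\,T_wQ\simeq c_w\widehat P,\qquad\text{where}\quad\widehat P=\sum_{P'}(-1)^{\lfloor N(P,P')/2\rfloor}P'.$$
The sum is over the tableaux $P'$ of shape $\rho$ whose labels agree with those of $P$ up to sign, and $N(P,P')$ is defined as for walks.

The vector $\widehat P$ depends only on $P$, and its norm is at least $1$. If $P(w')=P$, Lemma 3 with $v=\widehat P/\|\widehat P\|$ gives $w\sim_Rw'$. ∎

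This completes the proof of Theorem 2, and hence of Theorem 1.
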